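\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Type}{\mathcal{U}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\pto}{\to_*}
\newcommand{\jeq}{\equiv}
\newcommand{\ct}{\mathbin{\raisebox{0.4ex}{$\centerdot$}}}
\newcommand{\EM}[2]{\mathrm{K}(#1,#2)}
\newcommand{\define}[1]{\textbf{\boldmath #1}}
\DeclarePairedDelimiter{\Trunc}{\lVert}{\rVert}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\HSpace}{HSpace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\isContr}{isContr}

\theoremstyle{plain}
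\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:iff}}
\newtheorem*{introC}{Theorem~\ref{thm:set}}
\newtheorem*{introD}{Theorem~\ref{thm:lem}}
\newtheorem*{introE}{Theorem~\ref{thm:split}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Unique deloopings and unique H-space structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every pointed type with a unique delooping is an infinite loop space in a unique way, and that a pointed, connected type has a unique delooping if and only if it has a unique H-space structure. Here a structure is called unique when the type of all such structures is contractible. This replaces centrality, in the delooping theorems of Buchholtz, Christensen, Flaten and Rijke, by a necessary and sufficient condition, and gives a converse to a theorem of W\"arn. The proofs are in homotopy type theory, and so are valid in every $\infty$-topos.

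We also answer the question of whether central types are products of Eilenberg--Mac~Lane spaces. Already for $2$-types, this statement implies the law of excluded middle, and it fails in the $\infty$-topos of arrows of spaces. It does hold for truncated central types with finitely presented homotopy groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which connected types have a unique delooping. We work in homotopy type theory, so the answer is valid in every $\infty$-topos~\cite{Shu}.

A \define{delooping} of a pointed type $A$ is a pointed, connected type $B$ with a pointed equivalence $\Omega B \simeq_* A$. We write $\Del(A)$ for the type of deloopings of $A$, and $\HSpace(A)$ for the type of coherent H-space structures on $A$. Throughout, to say that one of these structures is \define{unique} is to say that the corresponding type is contractible.

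Buchholtz, Christensen, Flaten and Rijke~\cite{BCFR} call a pointed type $A$ \define{central} if evaluation at the base point is an equivalence from the identity component of $A \to A$ to $A$. They prove that a central type has a unique delooping, that this delooping is central and can therefore be delooped in turn, and that pointed self-maps deloop uniquely. A central type has a unique H-space structure, but not conversely. W\"arn~\cite{War} showed that this weaker property is enough for the first delooping to exist and be unique.

Our first result says that uniqueness of the first delooping, with no other hypothesis, produces all the others.

\begin{introA}
Let $A$ be a pointed type with a unique delooping $B$. Then $B$ has a unique H-space structure and a unique delooping. Consequently, $A$ is an infinite loop space in a unique way.
\end{introA}

For connected types we can say exactly when this happens.

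\begin{introB}
A pointed, connected type $A$ has a unique delooping if and only if it has a unique H-space structure. In that case, every pointed map $A \pto A$ has a unique $n$-fold delooping for every $n$.
\end{introB}

The new direction of the equivalence is ``only if.'' Its difficulty is that an H-space structure need not come from a delooping, so that information about $\Del(A)$ does not obviously constrain $\HSpace(A)$. We proceed in two steps. If $A$ has a unique delooping $B$, then every pointed self-equivalence of $A$ is a loop map in a unique way. From this we show that $B$ is an H-space, that its H-space structure is unique, and that $\HSpace(A)$ is a set. The second step is the following extension of W\"arn's theorem.

\begin{introC}
Let $A$ be a pointed, connected type such that $\HSpace(A)$ is a set. Then $\Del(A) \simeq \HSpace(A)$.
\end{introC}

\medskip

We then return to central types. It is left open in~\cite{BCFR} whether each of them is a product of Eilenberg--Mac~Lane spaces. This cannot be proved.

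\begin{introD}
For every proposition $P$ there is a central $2$-type $A_P$ which is merely a product of Eilenberg--Mac~Lane spaces if and only if $P \lor \lnot P$.
\end{introD}

In the $\infty$-topos of arrows of spaces, the resulting counterexample is the complexification map $\mathbb{R}P^\infty \to \mathbb{C}P^\infty$. The fundamental group of $A_P$ is a quotient of $\Zb/2$, so the hypothesis in the next theorem cannot be weakened to finite generation.

\begin{introE}
Let $X$ be a central type and let $\ell \geq 1$. If $\pi_n(X)$ is finitely presented for $1 \leq n < \ell$, then $\Trunc{X}_\ell$ is merely equivalent to $\prod_{n=1}^{\ell} \EM{\pi_n(X)}{n}$.
\end{introE}

This was known for truncated types with two non-zero homotopy groups, with an additional hypothesis on the top group when the two degrees are not adjacent~\cite[Theorem~5.13]{BCFR}. We do not determine whether, inside type theory, the axiom of choice allows one to drop finite presentation altogether.

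\subsection*{Relation to other work}

The results of~\cite{BCFR} which we strengthen are Theorems~4.6, 4.10 and~5.13 and Corollary~4.20. That paper also reports a classical argument, using $A_\infty$-structures, that a connected space with a unique H-space structure has a unique delooping. For types in the stable range, unique infinite deloopings were obtained in type theory in~\cite{BvDR} and~\cite{War}, and in an $\infty$-topos by Schlank and Yanovski~\cite{SY}, using endomorphism operads. All of these results deduce uniqueness of deloopings from a vanishing condition. We know of no earlier result, even for spaces, which takes contractibility of $\Del(A)$ as its hypothesis.

The torsors in Section~\ref{ss:torsors} are W\"arn's, and the proof of Theorem~\ref{thm:set} is his argument applied to one component at a time. Proposition~\ref{prop:maps} combines two classical tools, Ganea's fibration and the Zabrodsky lemma. Its versions with connectivity hypotheses are in~\cite[Section~3]{War}.

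As explained in~\cite{BCFR}, Bousfield's work~\cite{Bou96} implies that central \emph{spaces} are products of Eilenberg--Mac~Lane spaces, and~\cite[Proposition~5.9]{Bou97} identifies the products which are central. Corollary~\ref{cor:transitory} shows that the second result also fails constructively, which settles another question raised in~\cite{BCFR}. It is well known that diagrams of H-spaces can fail to split even when they split objectwise; see~\cite[Section~7]{Gol} for the rational case and for Triantafillou's equivariant examples. What matters in our example is that it is central. The proofs of Theorem~\ref{thm:split} and Proposition~\ref{prop:HZ} rest on the classical principle that an action of $H\Zb$ forces a splitting.

\subsection*{Outline}

Section~\ref{sec:H} gives criteria for delooping maps and types. Section~\ref{sec:unique} contains the proofs of the two main theorems. Section~\ref{sec:examples} gives examples, and treats the splitting of central types.

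\subsection*{Notation and conventions}

Our notation is that of~\cite{HoTT} and~\cite{BCFR}, and numbered references to the latter are to its version of April 2025. We assume univalence, pushouts and truncations, and no classical axioms. Paths are composed in diagrammatic order. The base point of a pointed type is $\pt$, and $(A,a)$ is the type $A$ pointed at $a$. The type $X \pto Y$ of pointed maps is pointed at the constant map. We write $X * Y$ for the join, and $f^*$ for precomposition with $f$. An H-space structure consists of a binary operation, left and right unit laws for $\pt$, and an identification of the two unit laws at $\pt$.

\section{H-spaces and deloopings}\label{sec:H}

Section~\ref{ss:background} lists the known facts that we need. In Section~\ref{ss:maps} we relate the looping of maps to the counit $\Sigma\Omega B \to B$, and give a condition under which maps deloop uniquely. In Section~\ref{ss:torsors} we deloop H-space structures.

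\subsection{Background}\label{ss:background}

An H-space is \define{left-invertible} if each map $a \cdot -$ is an equivalence, and \define{right-invertible} if each map $- \cdot a$ is. Loop spaces and connected H-spaces have both properties. Let $A$ be a pointed type.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The type $\HSpace(A)$ is the fibre of the restriction map $(A \times A \to A) \to (A \lor A \to A)$ over the fold map \cite[Remark~2.11, Proposition~2.14]{BCFR}.
\item\label{H2} It is also the type of families $\mu : \prod_{a:A} A \pto (A,a)$ with a pointed homotopy $\mu(\pt) =_* \id$. Any family $\prod_{a:A} A \simeq_* (A,a)$ gives rise to an H-space structure \cite[Proposition~2.2, Lemma~2.4]{BCFR}.
\item\label{H3} From a homotopy between two pointed maps into an H-space, one can construct a pointed homotopy between them. This is a form of a lemma of Cavallo \cite[Lemma~2.7]{BCFR}.
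\item\label{H4} If $A$ is a left-invertible H-space, then so is $X \pto A$ for every pointed $X$, and
\[ \HSpace(A) \simeq \big(A \pto (A \pto A)\big) \simeq (A \land A \pto A) \]
\cite[Proposition~2.8, Theorem~2.28]{BCFR}.
\item\label{H5} The type $A$ is central if and only if it is a connected H-space and $A \pto A$ is a set, if and only if it is a connected H-space and $A \pto \Omega A$ is contractible \cite[Proposition~3.6]{BCFR}.
\end{enumerate}

We freely use the natural pointed equivalences
\[ \big(X \pto (Y \pto Z)\big) \simeq \big(Y \pto (X \pto Z)\big)
\quad\text{and}\quad
\Omega(X \pto Z) \simeq (X \pto \Omega Z) \simeq (\Sigma X \pto Z), \]
and the fact that a pointed map $f$ between connected types is an equivalence if $\Omega f$ is. We also need two facts about connectivity.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Let $X$ be $(n-1)$-connected and $Y$ be $(n+m)$-truncated, both pointed, with $n \geq 1$ and $m \geq -1$. Then $X \pto Y$ is $m$-truncated. It is contractible if $m = -1$, and equivalent to $\Hom(\pi_n X, \pi_n Y)$ if $m = 0$ \cite{BvDR,War}.
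\item\label{C2} The join of two maps $X \to Z \leftarrow Y$ is the induced map to $Z$ from the pushout of $X \leftarrow X \times_Z Y \to Y$. Its fibre over $z$ is the join of the two fibres over $z$. The join of an $a$-connected type and a $b$-connected type is $(a+b+2)$-connected~\cite{Rij}.
\end{enumerate}

\subsection{Delooping maps}\label{ss:maps}

Let $B$ be a pointed, connected type and let $A :\jeq \Omega B$. For $b : B$, define
\[ \varepsilon_b : \Sigma(\pt = b) \longrightarrow B \]
by sending the north pole $\mathrm{N}$ to $\pt$, the south pole to $b$, and the meridian of $q$ to $q$. The pointed map $\varepsilon :\jeq \varepsilon_\pt : \Sigma A \pto B$ is the counit of the suspension--loop adjunction, so its transpose is $\id_A$.

\begin{lem}\label{lem:fibres}
Let $g : \Sigma A \pto Y$ have transpose $g^\flat : A \pto \Omega Y$. The following types are equivalent:
\begin{enumerate}
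\item the fibre of $\varepsilon^* : (B \to Y) \to (\Sigma A \to Y)$ over $g$;
\item the fibre of $\varepsilon^* : (B \pto Y) \to (\Sigma A \pto Y)$ over $g$;
\item the fibre of $\Omega : (B \pto Y) \to (A \pto \Omega Y)$ over $g^\flat$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of (2) is an element $(f, H)$ of (1), together with a path $f_\pt : f(\pt) = \pt$ and an identification $H(\mathrm{N}) \ct g_\pt = f_\pt$. The last two items form a contractible pair. The types (2) and (3) agree because the transpose of $f \circ \varepsilon$ is $\Omega f$, by naturality of the adjunction.
\end{proof}

\begin{prop}\label{prop:maps}
Let $Y$ be a pointed type such that $A \pto (A \pto \Omega Y)$ is contractible. Then
$\Omega : (B \pto Y) \to (A \pto \Omega Y)$ is an equivalence.
\end{prop}

\begin{proof}
Replacing $Y$ by the component of its base point changes none of the types in the statement, so we assume that $Y$ is connected.

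We first recall a known description of maps out of a join. A pointed map $A * A \pto Y$ consists of a pointed map $f : A \pto Y$ and, for each $a' : A$, an element of $\sum_{y:Y} \prod_{a:A} (f(a) = y)$. The component at $a \jeq \pt$ identifies $y$ with the base point, so this last type is equivalent to $f =_* \const$. Contracting $f$ against the homotopy assigned to $a' \jeq \pt$, we obtain
\[ (A * A \pto Y) \simeq \sum_{f : A \pto Y} \big(A \to (f =_* \const)\big) \simeq \big(A \pto \Omega(A \pto Y)\big), \]
which is contractible by hypothesis. Since $Y$ is connected, evaluation $(A * A \to Y) \to Y$ is an equivalence. Hence so is its section, the inclusion of the constant maps.

The map $\varepsilon$ is the join of two copies of $\pt : 1 \to B$. By \ref{C2} and connectedness of $B$, each fibre $F_b$ of $\varepsilon$ is merely equivalent to $A * A$. Therefore
\[ \varepsilon^* : (B \to Y) \longrightarrow \prod_{b:B} (F_b \to Y) \simeq (\Sigma A \to Y) \]
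is an equivalence. Now apply Lemma~\ref{lem:fibres}.
\end{proof}

\subsection{Delooping H-space structures}\label{ss:torsors}

Let $A$ be a pointed, connected type.

\begin{defn}[\cite{War}]
The type of \define{$A$-torsors} is
\[ T :\jeq \sum_{Y : \Type} \Trunc{Y}_{-1} \times \prod_{y:Y} \big(A \simeq_* (Y,y)\big). \]
We write $E(t)$ for the underlying type of $t : T$, and $S :\jeq \sum_{t:T} E(t)$ for the type of pointed torsors.
\end{defn}

Given a torsor with structure $\nu$ and a point $y$, we can transport $\nu$ along the equivalence $\nu(y)$. W\"arn shows in \cite[Section~2]{War} that this identifies $S$ with the type of families $\mu : \prod_{a:A} A \simeq_* (A,a)$ equipped with $\mu(\pt) =_* \id$. As every H-space structure on $A$ is left-invertible, \ref{H2} gives
\begin{equation}\label{eq:S}
S \simeq \HSpace(A).
\end{equation}

\begin{thm}\label{thm:set}
Let $A$ be a pointed, connected type such that $\HSpace(A)$ is a set. Then $\Del(A) \simeq \HSpace(A)$.
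\end{thm}

\begin{proof}
We begin by showing that $\Del(A)$ is equivalent to
\[ D :\jeq \sum_{B : \Type} \ \sum_{\tau : B \to T} \isContr\Big( \sum_{b:B} E(\tau(b)) \Big). \]
Fix $B$. By the fundamental theorem of identity types and univalence, families over $B$ with contractible total space correspond to points $b_0 : B$, the family being $b \mapsto (b = b_0)$. This family is pointwise merely inhabited exactly when $B$ is connected. The remaining data in a lift to $T$ is an element of
\[ \prod_{b:B} \ \prod_{q : b = b_0} A \simeq_* \big((b = b_0), q\big), \]
which by path induction amounts to one equivalence $A \simeq_* \Omega(B,b_0)$. Thus $D \simeq \Del(A)$.

Define $h : D \to S$ by $h(B,\tau) :\jeq (\tau(b_0), y_0)$, where $(b_0,y_0)$ is the center of contraction. By~\eqref{eq:S}, it suffices to construct an inverse of $h$.

Let $(t,y) : S$, and let $i : T_t \to T$ be the inclusion of the component of $t$. The type $\sum_{t' : T_t} E(t')$ is connected, because $T_t$ is connected and each $E(t')$ is merely equivalent to $A$. It is also a subtype of the set $S$. So it is contractible, and we obtain equivalences
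\begin{equation}\label{eq:paths}
(t' = t) \simeq E(t') \qquad \text{for } t' : T_t.
\end{equation}
In particular $T_t$ is connected and locally small. By the join construction~\cite{Rij} it is equivalent to a type in $\Type$, with which we identify it. Put $d(t,y) :\jeq (T_t, i) : D$. Since we may use $(t,y)$ as the center of contraction, $h(d(t,y)) = (t,y)$.

Conversely, let $(B,\tau) : D$ and put $(t,y) :\jeq h(B,\tau)$. As $B$ is connected, $\tau$ factors as $i \circ \tau'$ with $\tau' : B \to T_t$. By~\eqref{eq:paths}, the fibre of $\tau'$ over $t$ is equivalent to the contractible type $\sum_{b:B} E(\tau(b))$. Since $T_t$ is connected, $\tau'$ is an equivalence. Univalence then gives $(B,\tau) = (T_t,i) \jeq d(h(B,\tau))$.
\end{proof}

Unwinding the proof, the equivalence sends a delooping to the H-space structure whose operation is composition of loops. When $\HSpace(A)$ is contractible, we recover W\"arn's theorem.

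\section{Types with a unique delooping}\label{sec:unique}

In Section~\ref{ss:exists} we show that a unique delooping is an H-space, and in Section~\ref{ss:uniq} that its H-space structure is unique. The main theorems are deduced in Section~\ref{ss:main}.

In Sections~\ref{ss:exists} and~\ref{ss:uniq}, $B$ is a pointed, connected type, $A :\jeq \Omega B$, and \emph{we assume that $\Del(A)$ is contractible}. We do not assume that $A$ is connected.

\subsection{The delooping is an H-space}\label{ss:exists}

The hypothesis enters only through the following lemma.

\begin{lem}\label{lem:aut}
For every $b : B$, the map
\[ \Omega : \big(B \simeq_* (B,b)\big) \longrightarrow \big(A \simeq_* \Omega(B,b)\big) \]
is an equivalence. Moreover, the fibre of $\Omega : (B \pto B) \to (A \pto A)$ over $\id_A$ is contractible.
\end{lem}

\begin{proof}
The first claim is a proposition, so we may assume that $b \jeq \pt$. Let $e : A \simeq_* A$. Then $(B,e)$ and $(B,\id)$ are deloopings of $A$, and by univalence
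\[ \big((B,e) =_{\Del(A)} (B,\id)\big) \simeq \sum_{g : B \simeq_* B} (\Omega g =_* e). \]
The left side is contractible, and the right side is the fibre over $e$. The second claim follows, since a pointed self-map of $B$ which loops to the identity is an equivalence.
\end{proof}

\begin{lem}\label{lem:comm}
For all $p, q : A$, we have $p \ct q = q \ct p$.
\end{lem}

\begin{proof}
Inversion of loops is a pointed self-equivalence of $A$. By Lemma~\ref{lem:aut} it is of the form $\Omega g$, so it preserves composition. Thus $(p \ct q)^{-1} = p^{-1} \ct q^{-1} = (q \ct p)^{-1}$.
\end{proof}

Commutativity of $\Omega B$ is in general much weaker than an H-space structure on $B$. Two further applications of Lemma~\ref{lem:aut} close the gap.

\begin{prop}\label{prop:exists}
The type $B$ is an H-space.
\end{prop}

\begin{proof}
For $a : A$, let $\id_a : B \simeq_* B$ be the identity function, pointed by the path $a : \pt = \pt$. Then $\Omega(\id_a)$ sends $p$ to $a^{-1} \ct p \ct a$, which equals $p$ by Lemma~\ref{lem:comm}. By \ref{H3}, we get $\Omega(\id_a) =_* \Omega(\id_\refl)$, and Lemma~\ref{lem:aut} turns this into a pointed homotopy $\id_a =_* \id_\refl$. In other words, we have constructed for each $a : A$ a homotopy
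\[ H_a : \prod_{b:B} (b = b) \qquad \text{with} \qquad H_a(\pt) = a. \]
For $b : B$, define a pointed map
\[ s_b : A \pto \Omega(B,b), \qquad s_b(a) :\jeq H_\refl(b)^{-1} \ct H_a(b). \]
The map $s_\pt$ is homotopic to the identity. Since $B$ is connected, every $s_b$ is an equivalence. Applying the inverse of the equivalence in Lemma~\ref{lem:aut} to each $s_b$ gives a family $\prod_{b:B} B \simeq_* (B,b)$, and \ref{H2} finishes the proof.
\end{proof}

\subsection{Uniqueness of the H-space structure}\label{ss:uniq}

We fix the H-space structure of Proposition~\ref{prop:exists}. It is left- and right-invertible, as $B$ is connected.

\begin{lem}\label{lem:embedding}
For every $b : B$, the map $\varepsilon_b^* : (B \to B) \to (\Sigma(\pt = b) \to B)$ is an embedding. So is the map $\varepsilon^* : (B \pto B) \to (\Sigma A \pto B)$.
\end{lem}

\begin{proof}
For the first claim we may assume that $b \jeq \pt$. We must show that the fibre of $\varepsilon^*$ over $f \circ \varepsilon$ is contractible for each $f : B \to B$. Pointwise multiplication on the left by $f$ is a self-equivalence of $B \to B$, and pointwise multiplication on the left by $f \circ \varepsilon$ is a self-equivalence of $\Sigma A \to B$. These commute with $\varepsilon^*$. So the fibre over $f \circ \varepsilon$ is equivalent to the fibre over $\const_\pt$, for every $f$. It therefore suffices to consider $f \jeq \id$. By Lemma~\ref{lem:fibres}, the fibre over $\varepsilon$ is equivalent to the fibre of $\Omega$ over $\id_A$, which is contractible by Lemma~\ref{lem:aut}.

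The second claim follows from the first by Lemma~\ref{lem:fibres}.
\end{proof}

The next proof uses the observation that the maps $\varepsilon_b$ assemble to the inclusion of the wedge, up to a shear.

\begin{prop}\label{prop:unique}
The type $\HSpace(B)$ is contractible.
\end{prop}

\begin{proof}
Let $W :\jeq \sum_{b:B} \Sigma(\pt = b)$, and define $j : W \to B \times B$ by $j(b,x) :\jeq (b, \varepsilon_b(x))$. After currying, the map
\[ j^* : (B \times B \to B) \longrightarrow (W \to B) \]
is the product over $b : B$ of the maps $\varepsilon_b^*$. By Lemma~\ref{lem:embedding}, it is an embedding.

Since sums commute with pushouts, $W$ is the pushout of the span
\[ B \longleftarrow \sum_{b:B} (\pt = b) \longrightarrow B, \]
in which both maps are the first projection. The middle type is contractible with center $(\pt,\refl)$, so $W \simeq B \lor B$. Under this equivalence, $j$ is given by $x \mapsto (x,\pt)$ on the first summand, by $y \mapsto (y,y)$ on the second, and by $\refl$ on the gluing path.

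Let $i : B \lor B \to B \times B$ be the usual inclusion, and let
\[ \sigma : B \times B \longrightarrow B \times B, \qquad \sigma(x,y) :\jeq (x \cdot y, y). \]
The map $\sigma$ is an equivalence by right-invertibility. The right unit law gives $\sigma(x,\pt) = (x,\pt)$, the left unit law gives $\sigma(\pt,y) = (y,y)$, and the coherence says that these two paths agree at $(\pt,\pt)$. Thus $\sigma \circ i = j$, and so $i^* \circ \sigma^* = j^*$. It follows that $i^*$ is an embedding. By \ref{H1}, $\HSpace(B)$ is a proposition, and it is inhabited.
\end{proof}

\begin{cor}\label{cor:set}
The type $\HSpace(A)$ is a set.
\end{cor}

\begin{proof}
A pointed embedding $Z \pto Z'$ restricts to an equivalence between the components of the base points. So it induces an equivalence $(X \pto Z) \simeq (X \pto Z')$ for every pointed, connected $X$. We apply this twice to the second embedding of Lemma~\ref{lem:embedding}, with $X \jeq B$ and with $X \jeq \Sigma A$:
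\begin{align*}
\big(B \pto (B \pto B)\big)
&\simeq \big(B \pto (\Sigma A \pto B)\big)
 \simeq \big(\Sigma A \pto (B \pto B)\big) \\
&\simeq \big(\Sigma A \pto (\Sigma A \pto B)\big)
 \simeq \Omega\big(A \pto (A \pto A)\big).
\end{align*}
The first type is contractible, by Proposition~\ref{prop:unique} and \ref{H4}. Now $A \pto (A \pto A)$ is a left-invertible H-space by \ref{H4}, so its loop spaces at all points are equivalent. They are therefore all contractible, and it is a set. By \ref{H4} again, it is equivalent to $\HSpace(A)$.
\end{proof}

\subsection{Infinite deloopings}\label{ss:main}

We now drop the standing assumptions. For a pointed type $A$, let $\Del_n(A)$ be the type of sequences $B_1, \ldots, B_n$ in which each term is a delooping of the previous one, starting from $B_0 :\jeq A$. The limit $\Del_\infty(A)$ of the tower of forgetful maps is the type of infinite such sequences. We say that $A$ is \define{an infinite loop space in a unique way} if $\Del_n(A)$ is contractible for all $1 \leq n \leq \infty$. In that case we write $B^n A$ for the $n$-th term.

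\begin{thm}\label{thm:main}
Let $A$ be a pointed type with a unique delooping $B$. Then $B$ has a unique H-space structure and a unique delooping. Consequently, $A$ is an infinite loop space in a unique way.
\end{thm}

\begin{proof}
By univalence we may assume that $A \jeq \Omega B$. Then $\HSpace(B)$ is contractible by Proposition~\ref{prop:unique}. As $B$ is connected, $\Del(B)$ is contractible by Theorem~\ref{thm:set}.

By induction on $n$, it follows that $\Del(B_n)$ is contractible for every element of $\Del_n(A)$. These are the fibres of $\Del_{n+1}(A) \to \Del_n(A)$. So each $\Del_n(A)$ is contractible, and hence so is the limit.
\end{proof}

\begin{thm}\label{thm:iff}
Let $A$ be a pointed, connected type. The following are logically equivalent:
\begin{enumerate}
\item $A$ has a unique delooping;
\item $A$ has a unique H-space structure;
\item $A$ is an H-space and $A \land A \pto A$ is contractible;
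\item $A$ is an infinite loop space in a unique way.
\end{enumerate}
When they hold, $\Omega^n : (B^n A \pto B^n A) \to (A \pto A)$ is an equivalence for every $n$.
\end{thm}

\begin{proof}
(1) $\implies$ (2): By Corollary~\ref{cor:set}, $\HSpace(A)$ is a set. So by Theorem~\ref{thm:set} it is equivalent to $\Del(A)$, which is contractible.

(2) $\implies$ (1): This is W\"arn's theorem, a special case of Theorem~\ref{thm:set}.

(2) $\iff$ (3): This is \ref{H4}.

(1) $\iff$ (4): One direction is Theorem~\ref{thm:main}, and the other is the case $n = 1$ of the definition.

Finally, assume these conditions. Each $B^n A$ is connected and satisfies (1), hence (3). Proposition~\ref{prop:maps}, with $B \jeq Y \jeq B^{n+1}A$, shows that
$\Omega : (B^{n+1}A \pto B^{n+1}A) \to (B^n A \pto B^n A)$ is an equivalence.
\end{proof}

\begin{rmk}\label{rmk:central}
If $A$ is central, then $A \pto A$ is a set, so $A \pto (A \pto A)$ is contractible and (3) holds. The last claim of the theorem and \ref{H5} then show that each $B^n A$ is central. This recovers \cite[Theorem~4.6 and Corollary~4.20]{BCFR}.
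\end{rmk}

\begin{rmk}
Connectedness is needed in Theorem~\ref{thm:iff}. The deloopings of a pointed set correspond to the group structures on it with the base point as unit. So $\Sb^0$ has a unique delooping, while it has two H-space structures.
\end{rmk}

\section{Examples and non-examples}\label{sec:examples}

In Section~\ref{ss:edge} we compute some types of deloopings. Section~\ref{ss:counter} constructs central types which do not split, and Section~\ref{ss:split} proves the splitting theorem. In Section~\ref{ss:topos} we describe what remains of Bousfield's theorem in an arbitrary $\infty$-topos.

We say that a pointed type \define{splits} if it is merely equivalent, as a pointed type, to $\prod_{n \geq 1} \EM{G_n}{n}$ for some abelian groups $G_n$. Since the $G_n$ may be trivial, this includes finite products.

\subsection{Beyond the stable range}\label{ss:edge}

\begin{prop}\label{prop:edge}
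Let $n \geq 1$ and let $A$ be an $(n-1)$-connected, $2n$-truncated H-space. Then
\[ \Del(A) \simeq \HSpace(A) \simeq \Hom\big(\pi_n A, \Hom(\pi_n A, \pi_{2n} A)\big). \]
\end{prop}

\begin{proof}
By \ref{C1}, $A \pto A$ is $n$-truncated, and its $n$-th homotopy group is $(A \pto \Omega^n A) \simeq \Hom(\pi_n A, \pi_{2n}A)$. Another application of \ref{C1}, together with \ref{H4}, gives the second equivalence. In particular $\HSpace(A)$ is a set, and Theorem~\ref{thm:set} gives the first.
\end{proof}

\begin{ex}
We have $\Del(\EM{\Zb}{1} \times \EM{\Zb}{2}) \simeq \Zb$. On the other hand,
\[ A :\jeq \EM{\Zb/3}{2} \times \EM{\Zb/2}{3} \times \EM{\Zb/2}{4} \]
has a unique delooping, and so is an infinite loop space in a unique way. It lies outside the stable range. It is also not central, since $A \pto \Omega A$ has the two-element set $\EM{\Zb/2}{3} \pto \EM{\Zb/2}{3}$ as a retract.
\end{ex}

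\subsection{Central types which do not split}\label{ss:counter}

Let $P$ be a proposition. Consider the subgroup
\[ N :\jeq \{\, n : \Zb \mid (n = 0) \lor P \,\} \]
of $\Zb$, and let $\rho : N \to \Zb/2$ be reduction modulo $2$. The kernel of $\rho$ is $2N$, which is isomorphic to $N$. Write $M$ for the cokernel. It is a quotient of $\Zb/2$, and it is trivial if $P$ holds.

\begin{defn}
The pointed type $A_P$ is the fibre of the map $\EM{N}{2} \pto \EM{\Zb/2}{2}$ induced by $\rho$.
\end{defn}

Thus we have a fibre sequence
\begin{equation}\label{eq:AP}
\EM{N}{1} \longrightarrow \EM{\Zb/2}{1} \stackrel{\iota}{\longrightarrow} A_P \longrightarrow \EM{N}{2} \longrightarrow \EM{\Zb/2}{2},
\end{equation}
which shows that $A_P$ is a connected $2$-type with $\pi_1(A_P) \simeq M$ and $\pi_2(A_P) \simeq N$.

\begin{thm}\label{thm:lem}
The type $A_P$ is central. It splits if and only if $P \lor \lnot P$. In particular, if every central $2$-type splits, then the law of excluded middle holds.
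\end{thm}

\begin{proof}
The type $A_P$ is the loop space of the fibre of $\EM{N}{3} \pto \EM{\Zb/2}{3}$, so it is a connected H-space. By \ref{C1}, $(A_P \pto \Omega A_P) \simeq \Hom(M,N)$. This group is trivial, as $2M = 0$ and $N$ is a subgroup of $\Zb$. So $A_P$ is central by \ref{H5}.

If $P$ holds, then $A_P \simeq_* \EM{\Zb}{2}$. If $\lnot P$ holds, then $N$ is trivial and $A_P \simeq_* \EM{\Zb/2}{1}$.

Conversely, suppose that $A_P$ splits. The goal $P \lor \lnot P$ is a proposition, so we may remove propositional truncations from our hypotheses. Let $A_P \simeq_* \prod_n \EM{G_n}{n}$. Each factor is a retract of a $2$-type, so $G_n$ is trivial for $n > 2$. Projection to the second factor therefore gives a map
\[ r : A_P \pto \EM{N}{2} \]
which is an isomorphism on $\pi_2$.

Let $C$ be the cofibre of the degree $2$ map on $\Sb^1$. It is connected with fundamental group $\Zb/2$, so there is a map $u : C \pto \EM{\Zb/2}{1}$ which is an isomorphism on $\pi_1$. Put
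\[ w :\jeq r \circ \iota \circ u : C \pto \EM{N}{2}. \]
As $\EM{N}{2}$ is simply connected, the restriction of $w$ to $\Sb^1$ is merely null. By the cofibre sequence $\Sb^1 \to C \to \Sb^2$, the map $w$ merely factors through a map $\Sb^2 \pto \EM{N}{2}$, that is, through an element $n$ of $N$. By the definition of $N$, either $P$ holds, and we are done, or $n = 0$, and $w$ is null.

In the second case we prove $\lnot P$. Assume $P$. Then $A_P$ is a simply connected $2$-type, so $r$ is an equivalence and $\iota \circ u$ is null. By~\eqref{eq:AP}, $u$ lifts to a pointed map $C \pto \EM{N}{1}$. So an automorphism of $\Zb/2$ factors through the torsion-free group $N$, which is a contradiction.
\end{proof}

\begin{ex}
Consider the $\infty$-topos whose objects are maps of spaces, and let $P$ be the subterminal object $\emptyset \to 1$, for which $P \lor \lnot P$ fails. Then $N$ is $0 \to \Zb$, and $A_P$ is the Bockstein map $\EM{\Zb/2}{1} \to \EM{\Zb}{2}$. This is the complexification map $\mathbb{R}P^\infty \to \mathbb{C}P^\infty$. It is a central object which does not split.
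\end{ex}

Bousfield's criterion~\cite[Proposition~5.9]{Bou97} says that a product of Eilenberg--Mac~Lane spaces is central if and only if its homotopy groups are \emph{transitory}. This means that $\Hom(\pi_m,\pi_n) = 0$ for $n \geq m+1$ and $\Ext^1(\pi_m,\pi_n) = 0$ for $n \geq m+2$. We read the second condition as saying that every extension merely splits.

\begin{cor}\label{cor:transitory}
The type $Z :\jeq \EM{M}{1} \times \EM{N}{4}$ has transitory homotopy groups. If it is central, then $P \lor \lnot P$.
\end{cor}

\begin{proof}
We have seen that $\Hom(M,N) = 0$. Let $0 \to N \to G \to M \to 0$ be an exact sequence of abelian groups, and let $e : G$ lie over the class of $1$. Then $2e$ lies in $N$, so $P$ holds or $2e = 0$. If $P$ holds, then $M$ is trivial and the sequence splits. If $2e = 0$, then $e$ defines a homomorphism $\Zb/2 \to G$ over $M$, and we need it to vanish on $\rho(n)$ for each $n : N$. This is clear if $n = 0$. If instead $P$ holds, then $e$ lies in the torsion-free group $N$, so $e = 0$. Thus the sequence splits.

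Suppose that $Z$ is central. Then $\EM{M}{1} \pto \EM{N}{3}$ is contractible, being a retract of $Z \pto \Omega Z$. The delooping of $A_P$ sits in a fibre sequence $\EM{N}{3} \to BA_P \to \EM{M}{2}$. Extending this to the left exhibits $A_P$ as the fibre of a pointed map $\EM{M}{1} \pto \EM{N}{3}$. That map is null, so $A_P$ splits, and Theorem~\ref{thm:lem} applies.
\end{proof}

\subsection{Finitely presented homotopy groups}\label{ss:split}

Let $X$ be a central type. For a pointed type $W$, write $[W,X] :\jeq \Trunc{W \pto X}_0$. This is an abelian group under pointwise composition of loops in $X \simeq_* \Omega BX$. Let $\eta : \Sb^k \pto \EM{\Zb}{k}$ be the $k$-truncation map.

\begin{lem}\label{lem:section}
For $k \geq 1$, the homomorphism $\eta^* : [\EM{\Zb}{k}, X] \to [\Sb^k,X] \simeq \pi_k(X)$ has a section which is a homomorphism.
\end{lem}

\begin{proof}
Write $K :\jeq \EM{\Zb}{k}$ and $Y :\jeq B^k X$. Since $\Omega^k(X \pto Y) \simeq (X \pto X)$ is a set, the component of the base point in $X \pto Y$ is $k$-truncated. So precomposition with $\eta$ is an equivalence from $K \pto (X \pto Y)$ to $\Sb^k \pto (X \pto Y)$. Exchanging the two arguments, we find that postcomposition with the pointed map
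\[ \eta^* : (K \pto Y) \longrightarrow (\Sb^k \pto Y) \]
is an equivalence from $X \pto (K \pto Y)$ to $X \pto (\Sb^k \pto Y)$. As $(\Sb^k \pto Y) \simeq_* X$, the displayed map has a pointed section. Now apply $\pi_k$, and use the isomorphism $\pi_k(W \pto Y) \simeq [W, X]$, which is natural in $W$.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $1 \leq n \leq \ell$ and $r \geq 0$, and let $g : \pi_n(X)$ satisfy $rg = 0$. Then there merely exists a pointed map $\EM{\Zb/r}{n} \pto \Trunc{X}_\ell$ which sends $1$ to $g$ on $\pi_n$.
\end{lem}

\begin{proof}
Put $k :\jeq n + \ell$, $K :\jeq \EM{\Zb}{k}$ and $Y :\jeq \Trunc{B^\ell X}_{2\ell}$. Then $Y$ is a loop space, it is $(2k-1)$-truncated, and $\Omega^\ell Y \simeq_* \Trunc{X}_\ell$. So it suffices to find a pointed map $\EM{\Zb/r}{k} \pto Y$ sending $1$ to $g$ on $\pi_k$.

The type $B^\ell X$ is central by Remark~\ref{rmk:central}. Apply the section of Lemma~\ref{lem:section} for this type to $g$, and compose with the truncation map, which is a loop map. We merely obtain $h : K \pto Y$ which sends $1$ to $g$ on $\pi_k$, and whose pointwise $r$-th power is null. If $r = 0$, we are done, so assume that $r \geq 1$.

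By \ref{C1}, $K \pto Y$ is $(k-1)$-truncated and $K \pto (K \pto Y)$ is contractible. Regarding $K$ as $\Omega\EM{\Zb}{k+1}$, Proposition~\ref{prop:maps} shows that $h$ is a loop map. So $h$ commutes with the $r$-th power maps. Writing $m_r$ for the $r$-th power map of $K$, it follows that $h \circ m_r$ is null. Hence $h$ extends over the cofibre $C_r$ of $m_r$.

The map $m_r$ induces multiplication by $r$ on $\pi_k$, so there is a fibre sequence
\[ K \stackrel{m_r}{\longrightarrow} K \stackrel{q}{\longrightarrow} \EM{\Zb/r}{k}. \]
The induced map $C_r \to \EM{\Zb/r}{k}$ is the join of $q$ and the inclusion of the base point. By \ref{C2}, its fibres are merely equivalent to $K * \EM{\Zb/r}{k-1}$, and so it is $(2k-1)$-connected. As $Y$ is $(2k-1)$-truncated, the extension of $h$ descends to a pointed map $\bar h : \EM{\Zb/r}{k} \pto Y$ with $\bar h \circ q =_* h$. This is the required map.
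\end{proof}

\begin{thm}\label{thm:split}
Let $X$ be a central type and let $\ell \geq 1$. If $\pi_n(X)$ is finitely presented for $1 \leq n < \ell$, then $\Trunc{X}_\ell$ is merely equivalent to $\prod_{n=1}^{\ell} \EM{\pi_n(X)}{n}$.
\end{thm}

\begin{proof}
A finitely presented abelian group is merely a finite direct sum of groups $\Zb/r$ with $r \geq 0$ \cite[Theorem~V.2.3]{MRR}. Our goal is a proposition, so we may make finitely many choices. Choose such a decomposition of $\pi_n(X)$ for each $n < \ell$, and a map as in Lemma~\ref{lem:cyclic} for the generator of each summand. In degree $\ell$, take the $(\ell-1)$-connected cover $\EM{\pi_\ell(X)}{\ell} \pto \Trunc{X}_\ell$.

Multiplying these maps in the H-space $\Trunc{X}_\ell$ gives a pointed map
\[ \prod_{n=1}^{\ell} \EM{\pi_n(X)}{n} \longrightarrow \Trunc{X}_\ell. \]
The multiplication induces addition on homotopy groups, so this map is an isomorphism on $\pi_n$ for all $n \leq \ell$. Both sides are connected $\ell$-types, so it is an equivalence.
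\end{proof}

\subsection{Central objects in an \texorpdfstring{$\infty$}{infinity}-topos}\label{ss:topos}

The two arguments in this last section are external to type theory. The first shows that an untruncated central type can fail to split even when its homotopy groups are finitely presented.

\begin{ex}
Consider the $\infty$-topos of parametrized spectra~\cite{Hoy}, and let $A$ be the spectrum $H\Zb$ over the point. For every $n$, the object $A$ is both an $n$-fold loop object and an $n$-fold suspension. So it is an $\infty$-connected H-space. Let $U$ be any object, with base space $V$. The cofibre of $U \to U \times A$ is the spectrum $V_+ \land H\Zb$ over the point. Hence
\[ \Map\big(U, (A \pto \Omega A)\big) \simeq \Map_{\mathrm{Sp}}(V_+ \land H\Zb, \Sigma^{-1} H\Zb), \]
which is contractible because the source is connective. So $A$ is central, and all of its homotopy groups vanish. If $A$ split, each factor would be both truncated and $\infty$-connected, and $A$ would be contractible, which it is not.
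\end{ex}

Classically, products of Eilenberg--Mac~Lane spaces are the infinite loop spaces of $H\Zb$-modules. In that form, Bousfield's theorem holds in general.

\begin{prop}\label{prop:HZ}
Let $A$ be a central object of an $\infty$-topos. The spectrum object $\mathbf{A} :\jeq (B^n A)_{n \geq 0}$ has a contractible space of $H\Zb$-module structures.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:iff}, the space $\Map(\mathbf{A},\mathbf{A}) \simeq \lim_n \Map_*(B^n A, B^n A)$ is equivalent to $\Map_*(A,A)$, which is discrete by \ref{H5}. So the connective cover of the ring spectrum $\End(\mathbf{A})$ is a discrete ring $R$. Module structures over $H\Zb$ correspond to maps of $\mathbb{E}_1$-rings $H\Zb \to \End(\mathbf{A})$ \cite[Section~4.7.1]{Lur}. Since $H\Zb$ is connective, the space of these is the set of ring homomorphisms $\Zb \to R$, which has exactly one element.
\end{proof}

\end{document}
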